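\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\mbk}{\Bbbk}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cM}{\mathcal M}
\def\d{{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcG}{\mathcal G}
\newcommand{\mcS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\hcA}{\widehat{\mathcal A}}
\newcommand{\sD}{\mathsf D}
\newcommand{\sV}{\mathsf V}
\newcommand{\bt}{\bar t}
\newcommand{\bw}{\bar w}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\odd}{\mathrm{odd}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
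\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Linear PDEs for open descendent potentials in all genera]{Linear PDEs for open descendent potentials in all genera: obstructions and existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brauer and Buryak proved that the exponent of an open descendent potential satisfies linear evolutionary PDEs up to genus $1$, and expected the same in all genera under suitable assumptions. We determine these assumptions. We find two divisibility conditions on the primary open potential $F^o$ that are necessary for every cohomological field theory; the first is an obstruction already in genus $2$. We prove that they are sufficient for every semisimple theory, and for an arbitrary theory if $F^o_{ss}$ has no nontrivial factor independent of $s$. In these cases the all-genus potential is unique up to gauge transformations.
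\end{abstract}


\maketitle

\section{Introduction}

A {\it cohomological field theory} (CohFT) with unit of rank $N$ gives rise to {\it total descendent potentials}
$$
\mcF(t^*_*,\eps)=\sum_{g\ge 0}\eps^{2g}\mcF_g(t^*_*)\in\mbC[[t^*_*,\eps]],
$$
depending on variables $t^\alpha_a$, $1\le\alpha\le N$, $a\ge 0$. The functions $w^\alpha=\eta^{\alpha\mu}\frac{\d^2\mcF}{\d t^\mu_0\d t^1_0}$ solve a system of evolutionary PDEs with the spatial variable $x=t^1_0$, the {\it Dubrovin--Zhang hierarchy}~\cite{DZ01}. Its polynomiality was proved in~\cite{BPS12} for semisimple CohFTs and is now known for all of them~\cite{BS24,BLS24,BSS25}. For the trivial CohFT it is the KdV hierarchy~\cite{Wit91,Kon92}.

\medskip

Counting Riemann surfaces with boundary leads to {\it open descendent potentials} $\mcF^o=\sum_{g\ge0}\eps^g\mcF^o_g$, which depend on further variables $s_a=t^{N+1}_a$. For the open intersection numbers of~\cite{PST14}, the exponent of $\mcF^o$ satisfies a linear system
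\begin{gather}\label{eq:linear}
\eps\frac{\d}{\d t^\alpha_a}\exp(\eps^{-1}\mcF^o)=L_{\alpha,a}\exp(\eps^{-1}\mcF^o),\qquad 1\le\alpha\le N+1,\quad a\ge 0,
\end{gather}
where the $L_{\alpha,a}$ come from the Lax description of KdV~\cite{Bur16,BT17}. Brauer and Buryak~\cite[Theorem~3.5]{BB20} proved that any solution of the open topological recursion relations in genera $0$ and $1$ satisfies a system~\eqref{eq:linear} at the approximation up to~$\eps$. Here the $L_{\alpha,a}$ are power series in $\eps\d_x$ whose coefficients are differential polynomials in $w^1,\ldots,w^N$. They expected~\cite[Expectation~4.1]{BB20} that, possibly under additional assumptions, this continues to all genera.

\medskip

Let $F^o$ be the restriction of $\mcF^o_0$ to the primary variables $t^\alpha_0$ and $s=s_0$. Open potentials in all genera have since been constructed by Alexandrov, Basalaev and Buryak~\cite{ABB23} for semisimple solutions of the open WDVV equations, and by Basalaev and Litvinov~\cite{BL26} for rational Hurwitz spaces. Both papers work at points where $F^o_{ss}\ne0$, and the equations in their main theorems are the string and dilaton equations and the recursion relations in genera $0$ and $1$. The link between open $r$-spin theory and the Gelfand--Dickey wave function is studied in genus $1$ in~\cite{TZ26}, and Lax operators for rational Hurwitz spaces are constructed in~\cite{CLS26}. Note that $F^o_{ss}$ vanishes at the origin in the basic example $F^o=t_0s+s^3/6$ of~\cite{PST14}.

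\medskip

In this paper we find the assumptions under which the theorem of Brauer and Buryak extends to all genera (Theorem~\ref{theorem:main}). Some assumptions are needed. If~\eqref{eq:linear} holds up to $\eps^2$, then
$$
F^o_{ss}\quad\text{divides}\quad F^o_{sss}-\eta^{\mu\nu}\eta^{\alpha\beta}\frac{\d^3F}{\d t^\mu_0\d t^\nu_0\d t^\alpha_0}\frac{\d^2F^o}{\d t^\beta_0\d s},
$$
where $F$ is the closed primary potential in genus $0$. This fails in simple examples. If~\eqref{eq:linear} holds to all orders, then a second divisibility holds, involving the dispersion relation of the Dubrovin--Zhang hierarchy. Our main result is that the two conditions are also sufficient. We prove this for semisimple CohFTs with no assumption on $F^o$, and for arbitrary CohFTs if $F^o_{ss}$ has no nontrivial factor independent of $s$. One degenerate situation, described in Section~\ref{section:remaining}, is left open.

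\medskip

We also classify the resulting potentials $\mcF^o$, and we show that the conditions are rigid: if $F^o_{ss}$ has a zero of finite order in $s$, then $F^o_s$ is a Landau--Ginzburg superpotential for a direct factor of the Frobenius algebra (Theorem~\ref{theorem:rigidity}). Our results concern formal power series; we do not address the geometric construction also envisaged in~\cite{BB20}.

\medskip

The proof combines several known ideas. The link between open potentials and wave functions is due to Buryak~\cite{Bur16}. The transport of KdV bilinear identities by an $R$-matrix is due to Givental~\cite{Giv03}. The splitting of a semisimple summand of a CohFT follows Teleman's argument~\cite{Tel12}.


\section{Closed and open descendent potentials}

In this section we fix the notation and collect the facts that we will use. Repeated Greek indices are summed from $1$ to $N$. Latin letters $i,j$ stand for pairs $(\alpha,a)$, and $i\pm1:=(\alpha,a\pm1)$.

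\subsection{Differential polynomials and operators}

Consider variables $w^\alpha_k$ of degree $k\ge0$, and put $w^\alpha:=w^\alpha_0$, $\d_\alpha:=\frac{\d}{\d w^\alpha}$, $\d_x:=\sum_k w^\alpha_{k+1}\frac{\d}{\d w^\alpha_k}$. For a ring $\cR$ of functions of $w^1,\ldots,w^N$ and possibly one more variable, let $\hcA(\cR)$ be the space of series $P=\sum_{k\ge0}P^{[k]}\eps^k$ with $P^{[k]}\in\cR[w^*_{\ge1}]$ homogeneous of degree $k$. Put
$$
\cO:=\mbC[[w^1,\ldots,w^N,\phi]],\qquad\cD:=\hcA(\cO).
$$
We identify $\sum P_k\phi^k\in\cD$ with the operator $\sum P_k(\eps\d_x)^k$. These are exactly the operators allowed in~\cite{BB20}, and their composition is $P\circ Q=\sum_k\frac{\eps^k}{k!}\d_\phi^kP\,\d_x^kQ$. With a new variable $q$, we set
$$
P'_\beta:=\sum_{k\ge0}q^k\frac{\d P^{[k]}}{\d w^\beta_k}\in\cO[[q]],\qquad \sD g:=\frac{g(w,\phi+q)-g(w,\phi)}{q},\qquad P\in\cD,\quad g\in\cO.
$$
The covector $P'$ is the linearization of $P$ at a constant $w$ in the direction of a wave $e^{qx/\eps}$.

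\subsection{Closed descendent potentials}

Fix a CohFT $c$ with unit on $(V,\eta)$, with values in even cohomology, and a basis $e_1,\ldots,e_N$ of $V$ in which $e_1$ is the unit. Let $\mcF$ be the ancestor potential of $c$, or a descendent potential obtained from it by a lower-triangular Givental transformation preserving the origin. Put $(w^\tp)^\alpha:=\eta^{\alpha\mu}\d_{t^\mu_0}\d_x\mcF$.

\begin{theorem}[\cite{BS24,BLS24,BSS25}]\label{theorem:polynomiality}
There are $\Omega_{i;j}\in\hcA(\mbC[[w]])$, even in $\eps$, such that $\d_{t^i}\d_{t^j}\mcF=\Omega_{i;j}|_{w=w^\tp}$.
\end{theorem}

The flows $\d_{t^i}w^\alpha=\eta^{\alpha\mu}\d_x\Omega_{\mu,0;i}$ form the Dubrovin--Zhang hierarchy. Denote by a dot the product in the Frobenius algebra $V[[w]]$, and let $H:=\eta^{\mu\nu}e_\mu\cdot e_\nu$. Then $\eta(H,X)$ is the trace of multiplication by $X$. Hence, over an algebraically closed field, $H$ is invertible in the one-dimensional factors of the algebra, and nilpotent but nonzero in the other local factors.

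Define vector fields $X_i$ by $\eta(X_i,e_\mu)=\d_\mu\Omega^{[0]}_{i;1,0}$. The genus $0$ equations give
\begin{gather}\label{eq:closed genus 0}
\begin{gathered}
X_{\alpha,0}=e_\alpha,\qquad X_{1,1}=w^\alpha e_\alpha,\qquad\eta(X_{i+1},e_\mu)=\Omega^{[0]}_{i;\mu,0},\\
\d_1X_i=X_{i-1},\qquad\d_\beta X_i=e_\beta\cdot\d_1X_i,\qquad\d_\beta\Omega^{[0]}_{i;j}=\eta(X_i\cdot X_j,e_\beta),
\end{gathered}
\end{gather}
where $X_{\alpha,-1}:=0$. The {\it dispersion matrices} of the hierarchy are
$$
(A_i)^\alpha_\beta:=\eta^{\alpha\mu}(\Omega_{\mu,0;i})'_\beta,\qquad A_i=(X_i\,\cdot)+O(q^2).
$$

\medskip

Let $c^u$ be the shift of $c$ by a formal parameter $u\in V$. It is a CohFT with unit over $\mbC[[u]]$ that does not depend on $u^1$. Denote its ancestor potential by $\mcF^u(\bt,\eps)$ and its other objects by $\bw$, $X^u_i$, $\Omega^u_{i;j}$. By the ancestor--descendent correspondence~\cite{KM98,Giv01}, there is an affine change of times $t\mapsto\bt$ for which
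\begin{gather}\label{eq:ancestors}
\d_{t^\alpha_a}=\sum_{b=0}^aX^\beta_{\alpha,a-b}(u)\,\d_{\bt^\beta_b},\qquad\d_{t^i}\d_{t^j}\mcF=\Omega^{[0]}_{i;j}(u)+\d_{t^i}\d_{t^j}\mcF^u,\qquad w=u+\bw.
\end{gather}
So, after the Taylor expansion at $u$ and this invertible triangular change of the indices $i,j$, the flows, the $X_i$ and the $\Omega_{i;j}-\Omega^{[0]}_{i;j}(u)$ become those of $c^u$. This statement can be specialized at any {\it point} $u$, that is, at any homomorphism from $\mbC[[u]]$ to a field.

Let $\Theta_{i;j}\in\eps^2\hcA(\mbC[[w]])$ be obtained from $\Omega^u_{i;j}$ by setting $\bw_0=0$, $u=w$, and $\bw_k=w_k$ for $k\ge1$. Note that $\d_1\Theta_{i;j}=0$. For vector fields $X,Y$ put
\begin{gather}\label{eq:Theta}
\Theta(X,Y):=\sum_{a,b\ge0}\Theta_{\alpha,a;\beta,b}\,(\d_1^aX)^\alpha(\d_1^bY)^\beta,\qquad\text{so that}\qquad\Omega_{i;j}=\Omega^{[0]}_{i;j}+\Theta(X_i,X_j).
\end{gather}
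The sum is finite at each order in $\eps$ by the following lemma.

\begin{lemma}\label{lemma:closed}
A given monomial in $\bw^*_*$ and $\eps$ occurs in only finitely many $\Omega^u_{i;j}$. Moreover,
\begin{gather}\label{eq:first dispersion}
A_{1,1}-w^\beta A_{\beta,0}=\frac{q^2}{12}(H\,\cdot)+O(q^4).
\end{gather}
\end{lemma}
\begin{proof}
The string equation gives $\bw^\tp_k=\delta_{k,1}e_1+\bt_k+O(\bt^2)+O(\eps^2)$. So a differential polynomial vanishes at $\bw_k=\delta_{k,1}e_1$, $\eps=0$ to the same order as its evaluation vanishes at $\bt=0$, $\eps=0$. For $\Omega^u_{\alpha,a;\beta,b}$ this order tends to infinity with $a+b$, by the dimension of $\oM_{g,n}$. The coefficient of $\eps^k\bw_0^I$ is a polynomial of degree at most $k$ in $\bw_{\ge1}$, so it vanishes once the order exceeds $2k+|I|$.

By~\eqref{eq:ancestors}, the left-hand side of~\eqref{eq:first dispersion} at $w=u$ is the matrix $A_{1,1}$ of $c^u$ at $\bw=0$. The function $\Omega^{u,[0]}_{\mu,0;1,1}$ has no linear term. Comparing the coefficients of $\eps^2\bt^\beta_2$, we see that the coefficient of $\eps^2\bw^\beta_2$ in $\Omega^u_{\mu,0;1,1}$ is
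$\langle\tau_0(e_\mu)\tau_1(e_1)\tau_2(e_\beta)\rangle_1=\frac{2}{24}\eta(H,e_\mu\cdot e_\beta)$.
\end{proof}

\subsection{Open descendent potentials in genera $0$ and $1$}

We write $t^{N+1}_a:=s_a$ and $s:=s_0$, and allow $i=(N+1,a)$, with $X_i:=0$ and $\d_{t^i}w:=0$ in this case. Put
$$
\mcS:=\d_x-\sum_i t^{i+1}\d_{t^i}.
$$
Following~\cite{BB20}, an {\it open descendent potential in genus $0$} is a series $\mcF^o_0\in\mbC[[t^*_*,s_*]]$ satisfying $\mcS\mcF^o_0=s$, a dilaton equation that we will not need, and the first relation below. An {\it open descendent potential in genus $1$} is a solution $\mcF^o_1$ of the second one:
\begin{align}
d\,\d_{t^{i+1}}\mcF^o_0&=\d_{t^i}\d_{t^\mu_0}\mcF_0\,\eta^{\mu\nu}\,d\,\d_{t^\nu_0}\mcF^o_0+\d_{t^i}\mcF^o_0\,d\,\d_s\mcF^o_0,\notag\\
\d_{t^{i+1}}\mcF^o_1&=\d_{t^i}\d_{t^\mu_0}\mcF_0\,\eta^{\mu\nu}\,\d_{t^\nu_0}\mcF^o_1+\d_{t^i}\mcF^o_0\,\d_s\mcF^o_1+\tfrac12\d_{t^i}\d_s\mcF^o_0.\label{eq:TRR1}
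\end{align}

Let $F^o,G^o,\Gamma_i\in\cO$ be the restrictions of $\mcF^o_0,\mcF^o_1,\d_{t^i}\mcF^o_0$ to $t^\alpha_a=\delta_{a,0}w^\alpha$, $s_a=\delta_{a,0}\phi$. We put
$$
\lambda:=\Gamma_{N+1,0}=\d_\phi F^o,
$$
and denote its derivatives by $\lambda_\alpha$, $\lambda_\phi$, $\lambda_{\phi\phi}$. We {\it evaluate} elements of $\cO[w^*_{\ge1}]$ at $w=w^\tp|_{\eps=0}$ and $\phi=\phi^\tp:=\d_x\mcF^o_0$. Evaluation is injective, because the linear parts of $\phi^\tp$ and of the $w^\alpha_k$ are linearly independent. It sends $\Gamma_i$ to $\d_{t^i}\mcF^o_0$~\cite[Section~4.4]{BB19}, and by~\cite[Theorem~3.2]{BB20}
\begin{gather}\label{eq:genus 1}
\mcF^o_1=\tfrac12\log\d_s\phi^\tp+G^o.
\end{gather}
The string equation and the recursion relations give
\begin{gather}\label{eq:open genus 0}
\Gamma_{1,0}=\phi,\qquad\d_1\Gamma_i=\Gamma_{i-1},\qquad d\Gamma_{i+1}=X^\beta_{i+1}d\Gamma_{\beta,0}+\Gamma_id\lambda,
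\end{gather}
where $\Gamma_{\alpha,-1}:=\delta_{\alpha,N+1}$. In particular, $\d_1\lambda=1$, and each $\Gamma_{N+1,a}$ is a polynomial in $\lambda$. Comparing the coefficients of $w^\beta_1$ in the identity $\d_{t^i}\lambda=\d_s\Gamma_i$, we get
\begin{gather}\label{eq:dispersionless Lax}
(X_i\cdot e_\beta)(\lambda)+\lambda_\phi\,\d_\beta\Gamma_i=\lambda_\beta\,\d_\phi\Gamma_i.
\end{gather}
For $i=(\alpha,0)$ this is one of the open WDVV equations,
\begin{gather}\label{eq:WDVV}
\lambda_\alpha\lambda_\beta-(e_\alpha\cdot e_\beta)(\lambda)=\lambda_\phi\,\d_\alpha\d_\beta F^o.
\end{gather}
Thus $X\mapsto X(\lambda)$ is an algebra homomorphism $V[[w]]\to\cO/(\lambda_\phi)$.


\section{Open descendent potentials in all genera}

Here we state our results and prove that the two conditions are necessary.

\subsection{The main results}

\begin{definition}
An {\it extension} of $\mcF^o_0$ is a series $\mcF^o=\sum_{g\ge0}\eps^g\mcF^o_g$ such that $\mcF^o_1$ satisfies~\eqref{eq:TRR1}, $\mcS\mcF^o=s-C\eps$ for a constant $C$, and~\eqref{eq:linear} holds for some operators $L_i\in\cD$ evaluated at $w=w^\tp$. We write $\Lambda:=L_{N+1,0}$.
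\end{definition}

For $P\in\cD$ put $P[\mcF^o]:=e^{-\mcF^o/\eps}Pe^{\mcF^o/\eps}$, so that~\eqref{eq:linear} reads $\d_{t^i}\mcF^o=L_i[\mcF^o]$. The leading term of $P[\mcF^o]$ in $\eps$ is the evaluation of the leading term of $P$. Hence $\mcF^o$ modulo $\eps^k$ determines $L_i$ modulo $\eps^k$. In particular, $L_i^{[0]}=\Gamma_i$, and $L_i$ agrees modulo $\eps^2$ with the operator of~\cite{BB20}. So an extension is exactly a series with the properties listed in~\cite[Expectation~4.1]{BB20}.

\medskip

Let $y^1,\ldots,y^N$ be new variables. Consider the conditions
\begin{align}
&\lambda_\phi\ \text{ divides }\ \lambda_{\phi\phi}-H(\lambda)\ \text{ in }\cO,\tag{H}\label{eq:H}\\
&\sD\lambda\ \text{ divides }\ \det\big(A_{1,1}+y^\alpha A_{\alpha,0}-\sD(\Gamma_{1,1}+y^\alpha\Gamma_{\alpha,0})\,\mathrm{Id}\big)\ \text{ in }\cO[[q]][y].\tag{D}\label{eq:D}
\end{align}
They involve the open potential only through $\lambda$, since $\d_\phi\Gamma_{\alpha,0}=\lambda_\alpha$ and $\d_\phi\Gamma_{1,1}=w^\beta\lambda_\beta+\phi\lambda_\phi$. Both hold automatically if $\lambda_\phi(0)\ne0$.

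\begin{definition}\label{definition:nondegenerate}
The pair $(\mcF,\mcF^o_0)$ is {\it nondegenerate} if at least one of the following holds.
\begin{itemize}
\item[(a)] The series $\lambda_\phi$ is not divisible by a noninvertible element of $\mbC[[w]]$.
\item[(b)] The algebra $V[[w]]$ is generically semisimple, and at the geometric generic point of every hypersurface its local factors have dimension at most $2$.
\end{itemize}
\end{definition}

Condition (a) holds whenever $\lambda(0,\phi)$ is not constant. Condition (b) holds for all semisimple CohFTs and for Witten's $r$-spin classes.

\begin{theorem}\label{theorem:main}
Let $c$ be any CohFT with unit and $\mcF^o_0$ any open descendent potential in genus~$0$.
\begin{enumerate}
\item If the equations $\d_{t^i}\mcF^o=L_i[\mcF^o]$ hold modulo $\eps^3$ for some $\mcF^o=\mcF^o_0+O(\eps)$ and $L_i\in\cD$, then \eqref{eq:H} holds. If $\mcF^o_0$ has an extension, then \eqref{eq:H} and \eqref{eq:D} hold.
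\item Conversely, suppose that the pair is nondegenerate and that \eqref{eq:H} and \eqref{eq:D} hold. Then $\mcF^o_0$ has an extension. Its genus $1$ part can be any solution of~\eqref{eq:TRR1} for which $\mcS\mcF^o_1$ is constant.
\item Suppose that the pair is nondegenerate. If two extensions agree in genera less than $g$, where $g\ge2$, then their genus $g$ parts differ by a constant plus the evaluation of some $\sigma\in\cO[w^*_{\ge1}]$ of degree $g-1$ with $\d_1\sigma=0$. Every such $\sigma$ is realized by applying the operator $1+\eps^{g-1}\sigma$ to $\exp(\eps^{-1}\mcF^o)$.
\end{enumerate}
\end{theorem}

For a semisimple CohFT the criterion can be read off at the origin. We use the conventions of~\cite[Section~2]{PPZ15} for the Givental action. A {\it normalized idempotent} is a vector $f$ with $\eta(f,f)=1$ that spans a one-dimensional factor of the Frobenius algebra. For $R(z)=\sum R_kz^k$ put
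$$
\gamma_f(\zeta):=\sum_{k\ge0}(-1)^k\frac{\zeta^{2k+1}}{(2k+1)!!}R_kf.
$$

\begin{theorem}\label{theorem:semisimple}
Let $c=R.\omega$, where $\omega$ is a semisimple topological field theory. Then $\mcF^o_0$ has an extension if and only if one of the following holds.
\begin{enumerate}
\item $\lambda_\phi(0)\ne0$.
\item $\lambda(0,\phi)=\lambda(0)+\zeta^2/2$ for a formal coordinate $\zeta=\zeta(\phi)$, and the odd part in $\zeta$ of $\gamma:=\eta^{\alpha\mu}\d_\mu F^o(0,\phi)e_\alpha$ equals $\gamma_f$ for a normalized idempotent $f$.
\end{enumerate}
\end{theorem}

The last equality says that $R(-z)f$ is the formal integral $\frac{1}{\sqrt{2\pi z}}\int e^{-\zeta^2/2z}d\gamma$. This is the familiar expression of an $R$-matrix through a superpotential (cf.~\cite{Giv01,DNOPS19}).

\begin{example}
For the trivial CohFT of rank $1$, every $F^o=w\phi+g(\phi)$ solves the open WDVV equations, and so comes from some $\mcF^o_0$~\cite{BB19}. Let $g''(0)=0$. Then \eqref{eq:H} says that $g'''(0)=1$. An extension exists if and only if $g'(\phi)=g'(0)+\zeta^2/2$ with $\phi-\zeta$ even in $\zeta$. Thus $F^o=w\phi+a\phi^3/6$ is obstructed in genus $2$ for every $a\ne1$, so the theorem of Brauer and Buryak cannot be improved by even one order without a new assumption. The potential $F^o=w\phi+\phi^3/6+\phi^5$ satisfies \eqref{eq:H} but has no extension.
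\end{example}

\begin{theorem}\label{theorem:rigidity}
Suppose that $\mcF^o_0$ has an extension and that $\lambda_\phi(0,\phi)$ has a zero of finite order $r-1\ge1$ at $\phi=0$. Then $X\mapsto X(\lambda)$ identifies a direct factor of the Frobenius algebra $V[[w]]$ with $\cO/(\lambda_\phi)$, endowed with the residue pairing. In particular, $r\le N+1$, and $\lambda$ is a versal deformation of the singularity $A_{r-1}$. If $r=N+1$, then $F^o$ determines the CohFT in all genera.
\end{theorem}

\subsection{The obstructions}\label{subsection:obstructions}

\begin{proof}[Proof of Part 1 of Theorem~\ref{theorem:main}]
Cross-differentiation of~\eqref{eq:linear} shows that $\eps\d_{t^i}\Lambda-[L_i,\Lambda]$ annihilates $\exp(\eps^{-1}\mcF^o)$. Hence
\begin{gather}\label{eq:Lax}
\eps\d_{t^i}\Lambda=[L_i,\Lambda].
\end{gather}
We linearize this equation using $(\eps\d_{t^i}P)'=qP'A_i$ and $(P\circ Q)'=P'Q^{[0]}+P^{[0]}(\phi+q)Q'$. After division by $q$ we get
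\begin{gather}\label{eq:linearized}
\Lambda'\,(A_i-\sD\Gamma_i)=-\sD\lambda\;L_i'.
\end{gather}
Add the equation for $i=(1,1)$ to $y^\alpha$ times the equations for $i=(\alpha,0)$, and multiply on the right by the adjugate matrix. Since $\Lambda'_1=1+O(q)$ is invertible, this gives \eqref{eq:D}.

Now suppose only that $\d_{t^i}\mcF^o=L_i[\mcF^o]$ modulo $\eps^3$. Then~\eqref{eq:Lax} holds modulo $\eps^4$ and~\eqref{eq:linearized} holds modulo $q^3$. Take the same combination with $y=-w$. We have
$$
\sD\Gamma_{1,1}-w^\beta\sD\Gamma_{\beta,0}=\frac1q\int_\phi^{\phi+q}z\,\lambda_\phi(w,z)\,dz=\left(\phi+\frac q2\right)\sD\lambda+\frac{q^2}{12}\lambda_{\phi\phi}+O(q^3).
$$
By~\eqref{eq:first dispersion}, the first component of the combination reads
$$
\frac{q^2}{12}\big(H(\lambda)-\lambda_{\phi\phi}\big)=\rho\,\sD\lambda+O(q^3),\qquad\rho\in\cO[[q]].
$$
If $\lambda_\phi\ne0$, then $\rho=O(q^2)$, and \eqref{eq:H} follows. If $\lambda_\phi=0$, then $\sD\lambda=0$, and \eqref{eq:H} follows again.
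\end{proof}

\begin{lemma}\label{lemma:simple}
If the pair is nondegenerate and \eqref{eq:H} holds, then $\lambda_\phi\ne0$, and no prime factor of $\lambda_\phi$ divides $\lambda_{\phi\phi}$.
\end{lemma}
\begin{proof}
We first show that (b) and \eqref{eq:H} imply (a). If $\lambda_\phi=0$, then $X\mapsto X(\lambda)$ is a character that kills $H$, which contradicts generic semisimplicity. Suppose that $\lambda_\phi=p^mg$, where $p\in\mbC[[w]]$ is prime, $m\ge1$ and $p\nmid g$. By \eqref{eq:H}, $p^m$ divides $H(\lambda)$. Applying $\d_\phi$, we see that $p$ divides $H(p)$. Applying $\d_\phi$ to~\eqref{eq:WDVV}, we get
$$
(e_\alpha\cdot e_\beta)(p)\equiv\lambda_\alpha\d_\beta p+\lambda_\beta\d_\alpha p\pmod p.
$$
So, over the fraction field of $\cO/(p)$, the map $X\mapsto X(\lambda)+X(p)\theta$ is a homomorphism onto the algebra of dual numbers, $\theta^2=0$, and it kills $H$. By (b) it is the projection to a local factor. But $H$ is nonzero in every local factor. This contradiction proves (a).

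Now let $p$ be a prime factor of $\lambda_\phi$ of multiplicity $m$. If $\d_\phi p=hp$, then $p=p|_{\phi=0}\exp\int_0^\phi h\,d\phi$, contrary to (a). So $p\nmid\d_\phi p$, and $\d_\phi$ lowers every positive $p$-adic order by exactly one. By \eqref{eq:H}, $H(\lambda)$ has order $m-1$. If $m\ge2$, then $\d_\phi H(\lambda)=H(\lambda_\phi)$ has order $m-2$. This is impossible, since $p^{m-1}$ divides $H(\lambda_\phi)$. Hence $m=1$ and $p\nmid\lambda_{\phi\phi}$.
\end{proof}


\section{A wave function and linear PDEs}

In this section we assume only that $\lambda_\phi\ne0$. We construct operators $L_i$ with coefficients in $\cO':=\cO[\lambda_\phi^{-1}]$, and show that they give an extension if they have no poles.

\subsection{The wave function}

The commuting derivations
$$
\d_\lambda:=\lambda_\phi^{-1}\d_\phi,\qquad\delta_\alpha:=\d_\alpha-\lambda_\alpha\d_\lambda
$$
are the partial derivatives in the coordinates $(\lambda,w)$. Let $\delta_x$ and $\delta_{t^i}$ be obtained from $\d_x$ and $\d_{t^i}$ by replacing $\d_\alpha$ with $\delta_\alpha$. Define a vector field $Y$ by $\eta(Y,e_\alpha):=\delta_\alpha\phi=-\d_\lambda\Gamma_{\alpha,0}$. Equation~\eqref{eq:dispersionless Lax} becomes
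\begin{gather}\label{eq:Y}
\delta_\beta\Gamma_i=\eta(X_i\cdot Y,e_\beta).
\end{gather}
In particular, $\delta_1\Gamma_{\alpha,0}=\eta(Y,e_\alpha)$. Applying $\delta_\beta$ to this gives $\delta_\beta Y=e_\beta\cdot\delta_1Y$. Also $\d_1Y=0$, so $\delta_1^bY=(-\d_\lambda)^bY$.

Using $\delta_1$ in place of $\d_1$ in~\eqref{eq:Theta}, put $\Phi_i:=\Gamma_i+\Theta(X_i,Y)$. Let $\nabla$ be the evolutionary derivation at fixed $\lambda$ given by $\nabla w^\alpha=\eta^{\alpha\mu}\delta_x\Phi_{\mu,0}$, and set
\begin{gather}\label{eq:chi}
\chi_i:=\sum_{k\ge0}\frac{(\eps\nabla)^k}{(k+1)!}\Phi_i\in\hcA(\cO'),\qquad\chi:=\chi_{1,0}=\phi+O(\eps).
\end{gather}
Note that $\chi_{N+1,a}=\Gamma_{N+1,a}$.

\medskip

Consider a homomorphism from $\cO'$ to a field $\mbk$, and let $u$ be the induced point. The Taylor expansion with respect to the $\delta_\alpha$ gives a map $\cO'\to\mbk[[\bw]]$. For $\alpha\le N$, let $\bar\Gamma_i$ and $\bar\chi_i$ be the linear combinations of the expanded $\Gamma_j$ and $\chi_j$ that correspond to $\d_{\bt^i}$ under~\eqref{eq:ancestors}. Put
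$$
m_i:=\bar\Gamma_i|_{\bw=0},\qquad n^\beta_b:=(\delta_1^bY)^\beta|_{\bw=0},\qquad\tau(T):=\exp\big(\eps^{-2}\mcF^u(\eps T,\eps)\big)\in1+\eps\,\mbk[T^*_*][[\eps]].
$$

\begin{lemma}\label{lemma:wave}
At $\bw=\bw^\tp$ and $\bt=\eps T$ we have $\bar\chi_i=\d_{T^i}\log\Psi$, where
\begin{gather}\label{eq:wave}
\Psi:=e^{\sum m_jT^j}\,\frac{\tau(T+n)}{\tau(T)}.
\end{gather}
Consequently, $\delta_{t^i}\chi_j=\delta_{t^j}\chi_i$ for all $i,j$.
\end{lemma}
\begin{proof}
A solution of the equations $\d_\beta X=e_\beta\cdot\d_1X$ is determined by the vectors $\d_1^bX(0)$. Since $\d_1^bX^u_{\alpha,a}(0)=\delta_{a,b}e_\alpha$, the expansion of $Y$ is $\sum n^jX^u_j$. By~\eqref{eq:Y} and~\eqref{eq:closed genus 0}, we get $\bar\Gamma_i=m_i+\sum n^j\Omega^{u,[0]}_{i;j}$. By~\eqref{eq:Theta}, the corresponding combination of the $\Phi_j$ is $m_i+\sum n^j\Omega^u_{i;j}$. All these sums converge by Lemma~\ref{lemma:closed}. Therefore $\nabla$ becomes $\sum n^j\d_{\bt^j}$, and~\eqref{eq:chi} is the Taylor formula for $\d_{T^i}\log\Psi$.

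For the last claim take $\mbk$ to be the fraction field of $\cO'$. Then both the expansion and the evaluation are injective. If $i=(N+1,a)$, both sides of the claimed identity vanish.
\end{proof}

\subsection{Differential operators}

We let operators $P\in\hcA(\cO')$ act on expressions $g\Psi$, $g\in\hcA(\cO')$, where $\Psi$ is now a symbol with $\eps\delta_{t^i}\Psi=\chi_i\Psi$. The action is
\begin{gather}\label{eq:action}
P(g\Psi):=\sum_{k\ge0}\frac{\d_\phi^kP}{k!}N_k\,\Psi,\qquad N_k:=\sum_{l=0}^k\binom kl(-\phi)^{k-l}(\chi+\eps\delta_x)^lg.
\end{gather}
The recursion $N_{k+1}=(\chi-\phi+\eps\delta_x)N_k+k\eps(\delta_x\phi)N_{k-1}$ shows that $N_k=O(\eps^{\lceil k/2\rceil})$, so the sum converges. If $P$ is polynomial in $\phi$, this is the usual action of a differential operator. We have
$$
(P\circ Q)(g\Psi)=P(Q(g\Psi)),\qquad\eps\delta_{t^i}\big(P(g\Psi)\big)=(\eps\d_{t^i}P)(g\Psi)+P\big(\eps\delta_{t^i}(g\Psi)\big).
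$$
Indeed, at each order in $\eps$ these are identities between (bi)differential operators applied to $P$ and $Q$, and they hold for polynomial $P,Q$.

The map $P\mapsto P\Psi/\Psi$ preserves the leading term in $\eps$, so it is a bijection of $\hcA(\cO')$. We define $L_i$ by
\begin{gather}\label{eq:definition of L}
L_i\Psi=\chi_i\Psi.
\end{gather}
Then $\Lambda\Psi=\lambda\Psi$, each $L_{N+1,a}$ is a polynomial in $\Lambda$, $L_{1,0}=\eps\d_x$, and $L_i^{[0]}=\Gamma_i$. Applying $\eps\delta_{t^j}$ to~\eqref{eq:definition of L} and using Lemma~\ref{lemma:wave}, we obtain
\begin{gather}\label{eq:zero curvature}
\eps\d_{t^j}L_i-\eps\d_{t^i}L_j+[L_i,L_j]=0.
\end{gather}

The derivation $\d_1$ commutes with the $\delta_\alpha$ and kills $Y$, $\phi$ and the $\Theta_{i;j}$. Hence $\d_1\Phi_i=\Phi_{i-1}$, and $\d_1$ commutes with $\nabla$ and with the action~\eqref{eq:action}. It follows that
\begin{gather}\label{eq:string for L}
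\d_1L_i=L_{i-1},\qquad L_{\alpha,-1}:=\delta_{\alpha,N+1}.
\end{gather}

\subsection{A solution of the linear PDEs}

\begin{proposition}\label{proposition:solution}
If the operators $L_i$ belong to $\cD$, then $\mcF^o_0$ has an extension. Its genus $1$ part can be any solution of~\eqref{eq:TRR1} for which $\mcS\mcF^o_1$ is constant.
\end{proposition}
\begin{proof}
By~\eqref{eq:zero curvature}, the evolutionary equations $\d_{t^i}\mcG=L_i[\mcG]$ are compatible. Let $\mcG=\sum\eps^g\mcG_g$ be the solution that equals the constant $\mcF^o_0(0)$ on the $x$-axis. The series $\mcF^o_0$ solves the same equations at $\eps=0$, and it is constant on the $x$-axis by the string equation. So $\mcG_0=\mcF^o_0$.

The closed string equation shows that $\mcS$ acts on the coefficients of $L_i$ as $\d_1$. We also have $[\d_{t^i},\mcS]=-\d_{t^{i-1}}$, where $\d_{t^\alpha_{-1}}:=0$. By~\eqref{eq:string for L}, the function $\mcS\mcG-s$ solves the linearization of our system. It vanishes on the $x$-axis, and hence everywhere.

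\medskip

Let us check~\eqref{eq:TRR1} for $\mcG_1$. We have $\chi_i=\Gamma_i+\frac\eps2\nabla\Gamma_i+O(\eps^2)$, so~\eqref{eq:action} gives
$$
L_i^{[1]}=\tfrac12\nabla\Gamma_i-\tfrac12(\nabla\phi)\d_\phi\Gamma_i-\tfrac12(\delta_x\phi)\d_\phi^2\Gamma_i,
$$
where $\nabla$ is taken at $\eps=0$. The coefficient of $\eps$ in our system is
$$
\d_{t^i}\mcG_1=L_i^{[1]}+\d_\phi\Gamma_i\,\d_x\mcG_1+\tfrac12\d_\phi^2\Gamma_i\,\d_x\phi^\tp.
$$
Moreover, $\d_x\phi^\tp-\delta_x\phi=\d_s\phi^\tp/\lambda_\phi$. Therefore
$$
\d_{t^i}\mcG_1=Z(\Gamma_i)+\frac{\d_s\phi^\tp}{2\lambda_\phi}\,\d_\phi^2\Gamma_i,
$$
where $Z$ is a linear combination of $\d_\alpha$ and $\d_\phi$ that does not depend on $i$. In the expression $\d_{t^{i+1}}\mcG_1-X^\beta_{i+1}\d_{t^\beta_0}\mcG_1-\Gamma_i\d_s\mcG_1$, the terms with $Z$ cancel by~\eqref{eq:open genus 0}. The remaining terms give $\frac12\d_s\phi^\tp\,\d_\phi\Gamma_i=\frac12\d_{t^i}\d_s\mcF^o_0$, as required.

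\medskip

Finally, let $\mcF^o_1$ be a solution of~\eqref{eq:TRR1} with $\mcS\mcF^o_1=-C$, and let $G^o$ and $G$ be the primary parts of $\mcF^o_1$ and $\mcG_1$. The operator $U:=e^{G^o-G}\in\cO\subset\cD$ is invertible, and $\d_1U=-CU$. Define $\mcF^o$ by $e^{\mcF^o/\eps}=Ue^{\mcG/\eps}$. It satisfies $\mcS\mcF^o=s-C\eps$ and solves~\eqref{eq:linear} with the operators $(U\circ L_i+\eps\d_{t^i}U)\circ U^{-1}$. Its genus $1$ part is $\mcF^o_1$ by~\eqref{eq:genus 1}.
\end{proof}


\section{Regularity at the critical points}

Here we show that \eqref{eq:H} and \eqref{eq:D} remove the poles of the operators $L_i$.

\subsection{The semisimple summand of a CohFT}

Write the Frobenius algebra of a CohFT at the origin as $V=V_1\oplus V_2$, where $V_1$ is the sum of the one-dimensional factors and $V_2$ is the sum of the other local factors. For $V_2=0$ the next lemma is Teleman's theorem~\cite{Tel12}. We repeat his argument in the form needed for a summand. Only the classes $c_{g,n}$ with $n\ge1$ are considered.

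\begin{lemma}\label{lemma:splitting}
We have $c=R.(\omega\oplus c')$, where $R(z)$ is symplectic, $\omega$ is the topological field theory of $V_1$, and $c'$ is a CohFT with unit on $V_2$.
\end{lemma}
\begin{proof}
We work modulo cohomological degrees greater than some $d$, and call a genus large if it is large compared with $d$. Two facts are used.
\begin{itemize}
\item[(i)] For large $g$, the ring $H^*(\cM_{g,n})$ is freely generated by the $\kappa$- and $\psi$-classes~\cite{Har85,Loo96,MW07}.
\item[(ii)] If a class vanishes on the complement of a smooth closed substack, then its restriction to that substack is divisible by the Euler class of the normal bundle. For a boundary divisor this Euler class is $-(\psi'+\psi'')$.
\end{itemize}

For large $g$, write $c_{g,2}(a,b)|_{\cM_{g,2}}=\eta(a,Z_g(\psi_1,\psi_2)b)$ modulo the $\kappa$-classes. Then $Z_g(0,0)=H^g$ and $Z_g(x,y)^*=Z_g(y,x)$. The gluing axiom and (ii) give
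$$
Z_{g+h}(x,y)=Z_g(x,z)Z_h(-z,y),\qquad Z_{g+1}(x,0)=Z_g(x,0)H
$$
for large $g,h$. By the second identity, for large $g$ the operator $Z_g(x,0)$ vanishes on $V_2$ and equals $B(x)H^g$ on $V_1$. Here $B(x)\colon V_1\to V[[x]]$ does not depend on $g$ or $d$, and $B(0)$ is the inclusion. The first identity at $x=y=0$ gives $B(z)^*B(-z)=\mathrm{Id}$.

Choose $B_2(z)\colon V_2\to V[[z]]$ such that $B(-z)^*B_2(z)=0$ and $B_2(0)$ is the inclusion. Multiplying it on the right by $(B_2(-z)^*B_2(z))^{-1/2}$, we make $R(-z):=B(z)\oplus B_2(z)$ symplectic. Let $\tilde c:=R^{-1}c$, where the action is taken without translation. For $\tilde c$ we have $Z_g(x,0)=Z_g(0,x)=H^g$. Apply (ii) to the divisor $\cM_{g,n}\times\cM_{h,2}$, and set to zero the $\psi$-classes at the node and the $\kappa$-classes of the second factor. We obtain:
\begin{itemize}
\item[($*$)] in large genus, $\tilde c_{g,n}$ vanishes on $\cM_{g,n}$ if one of its arguments lies in $V_2$.
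\end{itemize}

\medskip

We now prove that $\tilde c_{g,n}(a,b,\ldots)=0$ for $a\in V_1$ and $b\in V_2$, by induction on $2g-2+n$. Take $d=2\dim\oM_{g,n}$, a large $G$, and $\xi:=\tilde c_{g+G,n}(a,b,\ldots)$. Call the irreducible component through the first marked point {\it special}. Let $U\subset\oM_{g+G,n}$ be the open set where it has geometric genus at least $G$.

Stratify $U$ by the topological types of the special component and of the connected components of the rest of the curve. The strata are finite quotients of products $\cM_{h,m}\times\prod\oM_{g_l,n_l}$ with $h\ge G$. One of them is the closed divisor $D=\cM_{G,2}\times\oM_{g,n}$. For all the others, $2g_l-2+n_l<2g-2+n$. The class $\xi$ vanishes on each of these other strata. Indeed, by ($*$) only vectors from $V_1$ contribute at the special component, so the factor carrying $b$ vanishes by the induction assumption.

The normal Euler class of a stratum is a product of classes $-(\psi'+\psi'')$, where $\psi'$ is taken on the special component. By (i), multiplication by it is injective in the degrees considered. Adding the strata in the order of decreasing $3h-3+m$ and using the Gysin sequence, we conclude that $\xi$ vanishes on $U\setminus D$. By (ii), $\xi|_D$ is divisible by $\psi'+\psi''$. Substitute $\psi'=-\psi''$, and set the other generators of $H^*(\cM_{G,2})$ to zero. This gives $\tilde c_{g,n}(H^Ga,b,\ldots)=0$, which completes the induction, since $H$ is invertible on $V_1$.

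\medskip

Thus $\tilde c$ is a direct sum. The CohFT with unit $R^{-1}.c$ is a translation of $\tilde c$~\cite[Section~2]{PPZ15}, so it is also a direct sum. It remains to apply Teleman's theorem to the summand on $V_1$.
\end{proof}

\subsection{A bilinear identity and the cancellation of poles}\label{subsection:local}

In this subsection the CohFT is defined over a field $K$ isomorphic to $\mbC$, its potential is the ancestor potential, and $R$ is as in Lemma~\ref{lemma:splitting}. We put $\lambda:=\zeta^2/2$ and $\d_\lambda:=\zeta^{-1}\d_\zeta$, and write $g^\pm:=g|_{\zeta\mapsto\pm\zeta}$.

A {\it local datum} is a collection of series $m_{\alpha,a}\in K[[\zeta]]$, $1\le\alpha\le N$, such that $\d_\lambda m_{i+1}=m_i$ and $\d_\zeta m_{1,0}(0)\ne0$. Given a local datum, put
$$
\gamma:=\eta^{\alpha\mu}m_{\mu,0}e_\alpha,\qquad n_b:=(-\d_\lambda)^{b+1}\gamma,\qquad\phi_0:=m_{1,0}(0),
$$
and define $\Psi$ by~\eqref{eq:wave}. As in Lemma~\ref{lemma:wave}, the functions $\chi_i:=\d_{T^i}\log\Psi$ are evaluations of elements of $\hcA(K((\zeta))[[w]])$. With $\phi:=\chi_{1,0}^{[0]}$ we have $K((\zeta))[[w]]=K((\phi-\phi_0))[[w]]$. So formula~\eqref{eq:action} applies over this ring. It defines operators $L_i$ and $\Lambda$, by $L_i\Psi=\chi_i\Psi$ and $\Lambda\Psi=\lambda\Psi$, and they satisfy~\eqref{eq:Lax}.

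\begin{proposition}\label{proposition:regularity}
If $\gamma^\odd=\gamma_f$ for a normalized idempotent $f$, then $\Lambda$ and all the $L_i$ belong to $\hcA(K[[w,\phi-\phi_0]])$.
\end{proposition}
\begin{proof}
{\it Step 1.} We prove that
\begin{gather}\label{eq:bilinear}
W(T,T'):=\Psi^+(T)\Psi^-(T')-\Psi^-(T)\Psi^+(T')\in\zeta K[[\lambda,T,T',\eps]].
\end{gather}
Let $I$ be the inverse of $\d_\lambda$ on odd Laurent series. For an odd series $\theta\in V[[\zeta]]$, consider the vertex operator
$$
\sV[\theta]:=\exp\Big(\sum_a\eta(I^a\theta,T_a)\Big)\exp\Big(\sum_b\big((-I)^{-b-1}\theta\big)^\beta\d_{T^\beta_b}\Big)\colon K[T]\to K[T]((\zeta)).
$$
Put $Q:=R^{-1}$ and $E(z,z'):=\sum E_{ab}z^az'^b:=\frac{\mathrm{Id}-Q(z)Q(z')^*}{z+z'}$, and write $T(z)=\sum T_az^a$. By Lemma~\ref{lemma:splitting} and Givental's formula, up to a factor independent of $T$,
$$
\tau=\widehat R\tau_0,\qquad(\widehat Rp)(T):=\Big(\exp\Big(\tfrac12\sum(E_{ab})^\alpha_\mu\eta^{\mu\beta}\d_{T^\alpha_a}\d_{T^\beta_b}\Big)p\Big)(QT).
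$$
Here $\tau_0$ is the partition function of a translation of $\omega\oplus c'$. It depends on the variables $\eta(f,T_a)$ only through a factor equal to the Witten--Kontsevich tau-function, with rescaled $\eps$ and with shifted times $t_{\ge2}$. This factor is a KdV tau-function~\cite{Kon92}, and its bilinear identity (see e.g.~\cite{Giv03}) says that
\begin{gather}\label{eq:KdV}
\big(\sV[\theta]\otimes\sV[-\theta]-\sV[-\theta]\otimes\sV[\theta]\big)\tau_0\otimes\tau_0\in\zeta K[T,T'][[\lambda,\eps]]\qquad\text{for }\theta=\zeta f.
\end{gather}

Let us move $\widehat R$ through $\sV[\theta]$. The Gaussian operator produces the scalar $k=\exp\big(\frac12\sum\eta(I^a\theta,E_{ab}I^b\theta)\big)\in1+\lambda K[[\lambda]]$. It also adds $E(z,I)\theta$ to the shift $-(I+z)^{-1}\theta$ of $T(z)$, so that the shift becomes $-Q(z)(I+z)^{-1}Q(I)^*\theta$. The substitution $T\mapsto QT$ removes the factor $Q(z)$ from the shift, and replaces $\theta$ with $Q(I)^*\theta=R(-I)\theta$ in the first exponential. All sums converge $\zeta$-adically. Therefore
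$$
\widehat R\,\sV[\pm\zeta f]=k\,\sV[\pm R(-I)\zeta f]\,\widehat R=k\,\sV[\pm\gamma_f]\,\widehat R.
$$
Since $\widehat R$ does not depend on $\zeta$, the inclusion~\eqref{eq:KdV} holds for $\tau$ and $\theta=\gamma_f$.

The odd parts of the $m_i$ and $n_b$ are the coefficients of $\sV[\gamma_f]$, and their even parts are power series in $\lambda$. Shift $T$ and $T'$ by the even part of $n$, multiply by $\exp\sum m_j^{\mathrm{even}}(T^j+T'^j)$, and divide by $\tau(T)\tau(T')$. This gives~\eqref{eq:bilinear}.

\medskip

{\it Step 2.} Put $\mathcal E:=\hcA(K[[w,\lambda]])$, $\chi:=\chi_{1,0}$ and $\mathcal N:=\mathcal E+\mathcal E\chi$. Every $g\in\hcA(K((\zeta))[[w]])$ is uniquely of the form $a+b\chi$ with $a,b$ even in $\zeta$, namely
\begin{gather}\label{eq:a and b}
a=\frac{g^-\chi^+-g^+\chi^-}{\chi^+-\chi^-},\qquad b=\frac{g^+-g^-}{\chi^+-\chi^-}.
\end{gather}
Let $g=\mathsf P\Psi/\Psi$, where $\mathsf P$ is $\d_{T^i}$ or $\d_{T^1_0}^2$. At $T'=T$ we have
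$$
a=-\frac{\mathsf P\,\d_{T'^1_0}W}{\d_{T^1_0}W},\qquad b=\frac{\mathsf PW}{\d_{T^1_0}W}.
$$
The denominator is $\zeta$ times a unit of $K[[\lambda,T,\eps]]$, because its constant term in $T$ and $\eps$ is $2m_{1,0}^\odd$. By~\eqref{eq:bilinear}, the evaluations of $a$ and $b$ contain no negative powers of $\zeta$. Evaluation is injective and commutes with taking the coefficient of a power of $\zeta$, so $a,b\in\mathcal E$. Thus
\begin{gather}\label{eq:module}
\chi_i\in\mathcal N,\qquad\chi^2+\eps\delta_x\chi\in\mathcal N.
\end{gather}

\medskip

{\it Step 3.} Subtracting a constant from $\phi$ and $\chi$, we may assume that $\phi_0=0$. At $\eps=0$, the second inclusion in~\eqref{eq:module} gives $\phi^2=a+b\phi$ with $a,b\in K[[w,\lambda]]$. At $w=0$, the series $a=-\phi^+\phi^-$ has a simple zero in $\lambda$, and $b=\phi^++\phi^-$ vanishes at $\lambda=0$. The implicit function theorem and Weierstrass division then give
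\begin{gather}\label{eq:rank two}
K[[w,\phi]]=K[[w,\lambda]]\oplus K[[w,\lambda]]\phi.
\end{gather}

By~\eqref{eq:module}, $\mathcal N$ is stable under $\chi+\eps\delta_x$. So $P\Psi/\Psi\in\mathcal N$ whenever $P\in\hcA(K[[w,\phi]])$ is polynomial in $\phi$. The same holds for all $P\in\hcA(K[[w,\phi]])$. Indeed, by~\eqref{eq:action} the images of the truncations of $P$ in $\phi$ converge to the image of $P$, in the $\zeta$-adic topology on each coefficient. By~\eqref{eq:a and b}, $\mathcal N$ is closed in this topology.

By~\eqref{eq:rank two}, the leading term in $\eps$ of any element of $\mathcal N$ has coefficients in $K[[w,\phi]]$. Removing leading terms one at a time, we see that $P\mapsto P\Psi/\Psi$ maps $\hcA(K[[w,\phi]])$ onto $\mathcal N$. Since $\lambda$ and the $\chi_i$ lie in $\mathcal N$, the proposition follows.
\end{proof}

\subsection{The dispersion relation determines the local datum}

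Return to the pair $(\mcF,\mcF^o_0)$. Let $\mathfrak p\subset\cO$ be a prime ideal that contains $\lambda_\phi$ but not $\lambda_{\phi\phi}$. Let $K$ be the algebraic closure of its residue field; as an abstract field it is isomorphic to $\mbC$. Denote by $(u,\phi_0)$ the corresponding point.

Write $\lambda(u,\phi)=\lambda(u,\phi_0)+\zeta^2/2$. The Taylor expansion in $\phi$ gives a homomorphism $\cO'\to K((\zeta))$. By~\eqref{eq:open genus 0} and~\eqref{eq:ancestors}, the series $m_i$ of Lemma~\ref{lemma:wave} form a local datum for $c^u$. The vectors $n_b$ of that lemma agree with those of Section~\ref{subsection:local}, because $\delta_1^bY=(-\d_\lambda)^bY$. Therefore the operators of this local datum are the Taylor expansions at $(u,\phi_0)$ of the operators~\eqref{eq:definition of L}, up to the triangular change~\eqref{eq:ancestors} and a constant in $\Lambda$.

\begin{lemma}\label{lemma:mirror}
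If \eqref{eq:H} and \eqref{eq:D} hold, then $f:=\d_\zeta\gamma(0)$ is a normalized idempotent and $\gamma^\odd=\gamma_f$.
\end{lemma}
\begin{proof}
At our point, $\pi(X):=X(\lambda)$ is a character with $\pi(H)=\lambda_{\phi\phi}\ne0$. So it belongs to an idempotent $e$ spanning a one-dimensional factor, and
\begin{gather}\label{eq:idempotent}
\eta(e,X)=\frac{\pi(X)}{\pi(H)}=\frac{X(\lambda)}{\lambda_{\phi\phi}}.
\end{gather}
We have $\eta(f,X)=X(\lambda)\frac{d\phi}{d\zeta}$ and $\big(\frac{d\phi}{d\zeta}\big)^2=\lambda_{\phi\phi}^{-1}$ there. Hence $f$ is a multiple of $e$ with $\eta(f,f)=1$.

Let $A(q):=A_{1,1}+y^\alpha A_{\alpha,0}$ be computed for $c^u$ at $\bw=0$. Passing from $c$ to $c^u$ only shifts $y$ in \eqref{eq:D}. Substitute $\phi=m_{1,0}^-$ and $q=2m_{1,0}^\odd$ into \eqref{eq:D}. Then $\sD\lambda$ vanishes, so
\begin{gather}\label{eq:eigenvalue}
\mu:=\frac2q\big(m_{1,1}^\odd+y^\alpha m_{\alpha,0}^\odd\big),
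\end{gather}
considered as a power series in $q$, is an eigenvalue of $A(q)$. Its constant term is $\pi(y)$. This is a simple eigenvalue of $A(0)=(y\,\cdot)$ over $K(y)$. By Hensel's lemma, $\mu$ depends only on $c^u$ and $f$.

Now consider a second local datum, with $\gamma=\gamma_f$. By Proposition~\ref{proposition:regularity}, its operators are regular. They satisfy~\eqref{eq:Lax}. Also $\d_1\Lambda^{[0]}=1$ at $\bw=0$, since $\delta_1\phi=-\d_\lambda\phi$ there. So the derivation of \eqref{eq:D} in Section~\ref{subsection:obstructions} applies to these operators, and the second datum gives the same series $\mu$.

Finally, $\mu$ determines $\gamma^\odd$. By~\eqref{eq:eigenvalue}, it determines $m_{1,1}^\odd$ and $\gamma^\odd$ as series in $q$. The relation $\d_\lambda m_{1,1}^\odd=q/2$ then determines $\zeta^2$ as a series in $q$. The sign of $\zeta$ is fixed by $q=2\eta(f,e_1)\zeta+O(\zeta^3)$.
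\end{proof}

\begin{proof}[Proof of Part 2 of Theorem~\ref{theorem:main}]
By Lemma~\ref{lemma:simple}, $\lambda_\phi\ne0$, so the operators $L_i\in\hcA(\cO')$ are defined. Let $p$ be a prime factor of $\lambda_\phi$. By the same lemma, the construction above applies to $\mathfrak p=(p)$. By Lemma~\ref{lemma:mirror} and Proposition~\ref{proposition:regularity}, the coefficients of the $L_i$ have regular Taylor expansions at the generic point of $\{p=0\}$. So they have no pole along $p$. Since $\cO$ is a unique factorization domain, $L_i\in\cD$, and Proposition~\ref{proposition:solution} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:semisimple}]
If $\lambda_\phi(0)\ne0$, then $\cO'=\cO$, and Proposition~\ref{proposition:solution} applies. Let $\lambda_\phi(0)=0$. If an extension exists, then \eqref{eq:H} gives $\lambda_{\phi\phi}(0)=H(\lambda)(0)$. This is nonzero because $H$ is invertible. Lemma~\ref{lemma:mirror} for the maximal ideal then gives condition (2). Conversely, (2) and Proposition~\ref{proposition:regularity} at the origin show that $L_i\in\cD$, and Proposition~\ref{proposition:solution} applies again.
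\end{proof}


\section{Uniqueness and rigidity}

\subsection{Uniqueness up to gauge transformations}

In this subsection the flows $\delta_{t^i}$ are taken at $\eps=0$.

\begin{lemma}\label{lemma:conservation}
Let $\rho\in\cO'[w^*_{\ge1}]$ have degree $g\ge2$. If $\delta_{t^i}\rho$ lies in the image of $\delta_x$ for all $i$, then so does $\rho$.
\end{lemma}
\begin{proof}
Let $\xi$ be the variational derivative of $\rho$ at fixed $\lambda$, regarded as a vector by means of $\eta$. The flow $\delta_{t^i}w=X_i\cdot w_1$ has linearization $\delta_x\circ(X_i\,\cdot)$. So the assumption gives $\delta_{t^i}\xi=X_i\cdot\delta_x\xi$. Hence $\xi$ is killed by the derivation $E:=\delta_{t^1_1}-w^\beta\delta_{t^\beta_0}$. This derivation vanishes on $\cO'$, and
$$
Ew_k=\sum_{l=1}^k\binom klw^\beta_l\,\d_x^{k-l}(e_\beta\cdot w_1).
$$
Since $e_1$ is the unit and the structure constants do not depend on $w^1$, we have $E=w^1_1E_0+E_1$, where the coefficients of $E_1$ do not involve $w^1_1$. The derivation $E_0$ multiplies $w^1_1$ by $1$ and every other variable $w^\alpha_k$, $k\ge1$, by $k+1$. Looking at the highest power of $w^1_1$, we see that $E$ is injective in positive degree. Thus $\xi=0$.

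The vanishing of $\xi$ implies that $\rho$ is affine in its highest derivatives $w_k$, with coefficients forming a closed $1$-form in $w_{k-1}$. If $k\ge2$, we can lower $k$ by subtracting a total derivative. If $k=1$, then $\rho=0$, because $g\ge2$.
\end{proof}

\begin{proof}[Proof of Part 3 of Theorem~\ref{theorem:main}]
Let $h$ be the difference of the genus $g$ parts. The two families of operators agree modulo $\eps^g$; let $\eps^gb_i$ be their differences at order $\eps^g$. Then
\begin{gather}\label{eq:difference}
(\d_{t^i}-\d_\phi\Gamma_i\,\d_x)h=b_i,\qquad\mcS h=0.
\end{gather}
By Part 1 and Lemma~\ref{lemma:simple}, $\lambda_\phi\ne0$. On the fraction field of $\mbC[[t^*_*,s_*]]$, consider the derivations $\d_{t^i}-\frac{\d_\phi\Gamma_i}{\lambda_\phi}\d_s$. They kill $\lambda$, while $\d_s\lambda\ne0$, so they commute. They extend the $\delta_{t^i}$, and we denote them by the same symbols.

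By~\eqref{eq:difference}, $\rho_i:=\delta_{t^i}h$ is an element of $\cO'[w^*_{\ge1}]$ of degree $g$, and $\delta_{t^i}\rho_{1,0}=\delta_x\rho_i$. By Lemma~\ref{lemma:conservation}, $\rho_{1,0}=\delta_x\sigma$ for some $\sigma$ of degree $g-1$. Since $\delta_x$ is injective in positive degree, $\rho_i=\delta_{t^i}\sigma$ for all $i$. Since $\mcS$ commutes with $\delta_x$ and acts on $\cO'[w^*_{\ge1}]$ as $\d_1$, we also get $\d_1\sigma=0$.

The element $-\lambda_\phi\delta_x\sigma=b_{N+1,0}$ has no poles. On the other hand, the derivation $-\lambda_\phi\delta_x=\lambda_\alpha w^\alpha_1\d_\phi-\lambda_\phi\d_x$ increases the order of a pole along any prime factor $p$ of $\lambda_\phi$, because $p\nmid\d_\phi p$ and $\lambda_1=1$. So $\sigma\in\cO[w^*_{\ge1}]$. The function $h-\sigma$ satisfies~\eqref{eq:difference} with $b_i=0$. It is therefore constant on the $x$-axis, and hence constant.

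Conversely, let $\d_1\sigma=0$. The operator $1+\eps^{g-1}\sigma$ is invertible and commutes with $\mcS$. So it transforms an extension into an extension, and the first change is the addition of $\sigma$ in genus $g$.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem~\ref{theorem:rigidity}]
Conditions (a), \eqref{eq:H} and \eqref{eq:D} hold. The local ring $J:=\cO/(\lambda_\phi)$ is free of rank $r-1$ over $\mbC[[w]]$. By Lemma~\ref{lemma:simple}, it has $r-1$ distinct points $\phi_l$ over the algebraic closure of the fraction field of $\mbC[[w]]$. The residue $\mathrm{Res}(g)=\sum_lg(\phi_l)/\lambda_{\phi\phi}(\phi_l)$ defines a perfect pairing on $J$.

The homomorphism $\pi\colon V[[w]]\to J$, $X\mapsto X(\lambda)$, factors through one local factor $V_0$ of $V[[w]]$. Define $\nu\in V_0$ by $\eta(\nu,X)=\mathrm{Res}\,\pi(X)$. By~\eqref{eq:idempotent}, $\nu$ is the sum of the idempotents attached to the points $\phi_l$, some of which may coincide. Hence $\prod_{m=0}^{r-1}(\nu-m)=0$. Since $V_0$ is local, $\nu$ is a positive integer $m$ times the unit of $V_0$. It follows that $m\cdot\mathrm{rk}\,V_0=r-1$.

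We claim that $m=1$. Set $w=0$, so that $\lambda=\lambda(0)+a\phi^r+\ldots$ and $\d_\phi\Gamma_{1,1}=\phi\lambda_\phi$. For each $r$-th root of unity $\xi\ne1$, the curve $\sD\lambda=0$ has a branch $\phi=\frac{q}{\xi-1}+O(q^2)$. Along this branch,
$$
\sD\Gamma_{1,1}=\frac{ar}{r+1}\,\frac{q^r}{(\xi-1)^r}+O(q^{r+1}).
$$
The numbers $(\xi-1)^r$ take $r-1$ distinct values for odd $r$, and $r/2$ distinct values for even $r$. By \eqref{eq:D}, the matrix $A_{1,1}+y^\alpha A_{\alpha,0}$ therefore has more than $(r-1)/2$ distinct eigenvalues with constant term $y^\alpha\lambda_\alpha(0)$. At $q=0$ this eigenvalue has multiplicity $\mathrm{rk}\,V_0$. So $\mathrm{rk}\,V_0>(r-1)/2$, and $m=1$.

Thus $\pi\colon V_0\to J$ is an isometry between free modules of the same rank with perfect pairings, and hence an isomorphism. If $r=N+1$, then $V_0=V[[w]]$, so $\lambda$ determines the metric and the product. At the generic point $u$ we have $c^u=R.\omega$, and Lemma~\ref{lemma:mirror} expresses $R(z)f$ through $F^o$ for every normalized idempotent $f$. So $F^o$ determines $c^u$, and hence $c$.
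\end{proof}


\section{The remaining case}\label{section:remaining}

Theorem~\ref{theorem:main} decides whether an extension exists unless \eqref{eq:H} and \eqref{eq:D} hold while both conditions of Definition~\ref{definition:nondegenerate} fail. Then $F^o_{ss}$ vanishes for all values of $s$ over a hypersurface, or over the whole space, of a non-semisimple Dubrovin--Frobenius manifold. An example is $F^o=w^1\phi$ for the topological field theory of the algebra $\mbC[z]/(z^2)$.

\medskip

In this situation the zero locus of $\lambda_\phi$ has a component on which $\lambda_{\phi\phi}$ vanishes identically, so Proposition~\ref{proposition:regularity} does not apply there. We do not know whether \eqref{eq:H} and \eqref{eq:D} remain sufficient.

\end{document}
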